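\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\Balance}{\textsc{Balance}}

\title{The Self-Balancing Walk via Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alweiss, Liu, and Sawhney that their self-balancing walk has logarithmic discrepancy against an oblivious adversary. Each partial sum of the walk is an explicit deterministic matrix applied to a bounded martingale difference sequence. Completing a square bounds the norm of this matrix, and Azuma's inequality then gives the theorem. The proof applies to the original algorithm with its original constant, and it needs no coupling, no auxiliary walk, and no induction on the distribution of the partial sums.
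\end{abstract}

\maketitle

\section{Introduction}

In the \emph{vector balancing problem} one is given $v_1,\dots,v_t\in\R^n$ of Euclidean length at most $1$, and looks for signs $\eps_1,\dots,\eps_t\in\{-1,1\}$ which make $\|\sum_i\eps_iv_i\|_\infty$ small. When all the vectors are available at once, Banaszczyk \cite{Ban98} obtained the bound $O(\sqrt{\log n})$. The constant bound conjectured by Koml\'os was established recently; see \cite{KL26} for an elementary proof.

\subsection{Online algorithms.}
In the online problem, which goes back to Spencer \cite{Spe77}, the sign $\eps_i$ must be chosen before $v_{i+1}$ is revealed, and every partial sum $w_i=\eps_1v_1+\dots+\eps_iv_i$ should be small. We take the adversary to be \emph{oblivious}: the vectors are arbitrary, but they are fixed before the algorithm makes its random choices. Following work on random inputs \cite{BS20,BJSS20}, Alweiss, Liu, and Sawhney \cite{ALS21} proved a logarithmic bound in this model. The purpose of this note is to give a simpler proof of their theorem.

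\subsection{Algorithm description.}
The algorithm of \cite{ALS21} tosses a coin for each vector. The coin favors the sign which leads to the shorter partial sum, and its bias is a linear function of the current position.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Balance(v_1,\dots,v_t,\delta)$, the self-balancing walk of \cite{ALS21}.}
\label{algo:balance}
Set $w_0=0$ and $c=30\log(nt/\delta)$.\;
\For{$i=1,\dots,t$}{
  If $|\ip{w_{i-1}}{v_i}|>c$ or $\|w_{i-1}\|_\infty>c$, stop and report failure.\;
  Draw $\eps_i\in\{-1,1\}$, taking the value $1$ with probability $\frac12-\frac{\ip{w_{i-1}}{v_i}}{2c}$.\;
  Set $w_i=w_{i-1}+\eps_iv_i$.\;
}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~1.1]{ALS21}}]\label{thm:balance}
Fix $v_1,\dots,v_t\in\R^n$ with $\|v_i\|_2\le1$, and $\delta\in(0,1)$ with $nt/\delta\ge2$. With probability at least $1-\delta$, Algorithm~\ref{algo:balance} does not fail and
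\[
\|w_i\|_\infty\le30\log(nt/\delta)\qquad\text{for all }i\in[t].
\]
\end{theorem}

The condition $nt/\delta\ge2$ keeps the logarithm away from zero. It excludes only the case $n=t=1$, $\delta>1/2$, in which the algorithm cannot fail and $|w_1|\le1$.

\subsection{Consequences of the proof.}
The proof gives a Gaussian tail bound for each partial sum in every direction. In Section~\ref{sec:applications} we use it to recover the second theorem of \cite{ALS21}. Here $\nnz(A)$ counts the nonzero entries of $A$.

\begin{theorem}[{\cite[Theorem~1.2]{ALS21}}]\label{thm:komlos}
Let $A\in\R^{n\times t}$ have columns of length at most $1$, with zero rows and columns deleted, and let $\delta\in(0,1/2]$. A randomized algorithm running in time $O(\nnz(A))$ finds, with probability at least $1-\delta$, a vector $x\in\{-1,1\}^t$ with $\|Ax\|_\infty=O\bigl(\sqrt{\log(t/\delta)\log(n/\delta)}\bigr)$.
\end{theorem}

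\subsection{Previous approaches.}
The proof in \cite{ALS21} shows by induction that a Gaussian is a mean-preserving spread of $w_i$. It uses several coupling lemmas, a recursion for covariance matrices, and a symmetry argument to account for failed runs.

The simplest earlier analysis that we know, and the closest to ours, is that of Dwivedi and Mackey \cite[Theorem~3 and Appendix~F]{DM24}. They extend the walk by fractional steps when $|\ip{w_{i-1}}{v_i}|$ is too large. They then bound $\E e^{\ip{w_i}{u}}$ for the extended walk by induction on $i$, for all $u$ simultaneously. In our notation, the inductive step applies Hoeffding's lemma, invokes the hypothesis in the new direction $(I-c^{-1}v_iv_i^T)u$, and checks that the shrinking of this direction compensates for the added noise. A tail bound then shows that fractional steps are unlikely to occur. A recent exposition of the walk appears in \cite[Section~10.1]{BN26}.

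Other work changes the algorithm. Liu, Sah, and Sawhney \cite{LSS22} recovered the logarithmic bound using a walk which preserves a Gaussian measure. Kulkarni, Reis, and Rothvoss \cite{KRR24} reached the optimal order $\sqrt{\log t}$ in exponential time, and Aden-Ali \cite{AA26} reached it in linear time by coupling three Gaussian-preserving walks. The last two bounds are stronger than that of Theorem~\ref{thm:balance}, but they do not concern Algorithm~\ref{algo:balance}.

\subsection{Overview of the analysis.}
The analyses in \cite{ALS21,DM24} follow the distribution of the position from one step to the next. We look at all the signs at once. The conditional mean of $\eps_i$ is a fixed linear combination of the earlier signs. Hence the centered signs $\eta_i$ satisfy $\eta=B\eps$ for a fixed triangular matrix $B$. If $V$ has columns $v_1,\dots,v_k$, then
\[
w_k=VB^{-1}\eta\qquad\text{and}\qquad V^TV\preceq cB^TB.
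\]
The identity restates the algorithm, and the inequality is seen by expanding $B^TB$. Together they express each coordinate of $w_k$ as a weighted sum of bounded martingale differences, with squared weights summing to at most $c$. For example, if $n=1$ and all $v_i=1$, the identity reads $w_k=\sum_{i\le k}(1-1/c)^{k-i}\eta_i$.

These two formulas replace both the induction hypothesis over all directions and the one-step contraction estimate. Failed runs are handled by setting $\eta_i=0$, so the walk need not be extended. The only probabilistic tool left is the scalar Azuma inequality, whose ingredients (Hoeffding's lemma and Markov's inequality) are also needed in \cite{DM24}.

The linearity of the drift is already central to \cite{ALS21}, and unrolling the recursion there produces the same matrix $VB^{-1}$. Both formulas also have precedents outside discrepancy theory. Solving a triangular system for the rounding errors is standard in noise-shaping quantization \cite{CGKSY15}. In particular, Chee, Cai, Kuleshov, and De Sa \cite[Sections~3.1 and~5.2]{CCKD23} do this for randomized rounding, with a feedback matrix computed offline from the whole Gram matrix. The matrix inequality is, in different notation, the energy bound behind the robustness of the least-mean-squares filter \cite{HSK96}. Our contribution is the observation that these two facts suffice to prove Theorem~\ref{thm:balance}.

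\subsection{Preliminaries and conventions.}
Logarithms are natural, $e_1,\dots,e_n$ is the standard basis of $\R^n$, and $\|\cdot\|_{\op}$ is the Euclidean operator norm. For symmetric matrices, $M\preceq N$ means that $x^TMx\le x^TNx$ for all $x$.

We use Azuma's inequality \cite{Azu67,Hoe63} in the following form. Let $\eta_1,\dots,\eta_k$ be adapted to a filtration $(\F_i)$, with $\E[\eta_i\mid\F_{i-1}]=0$ and $|\eta_i|\le2$. If $c,\lambda>0$ and $a\in\R^k$ is a deterministic vector with $\|a\|_2^2\le c$, then
\begin{equation}\label{eq:azuma}
\Pr\bigl[|\ip{a}{\eta}|>\lambda\bigr]\le2e^{-\lambda^2/(8c)}.
\end{equation}
(For completeness: convexity gives $\E[e^{s\eta_i}\mid\F_{i-1}]\le\cosh(2s)\le e^{2s^2}$ for all real $s$. Successive conditioning gives $\E e^{s\ip{a}{\eta}}\le e^{2cs^2}$, and Markov's inequality with $s=\pm\lambda/(4c)$ gives \eqref{eq:azuma}.)

\section{Analysis}\label{sec:analysis}

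\subsection{Completing the square}

\begin{lemma}\label{lem:square}
Let $V$ be a matrix with columns $v_1,\dots,v_k$ of length at most $1$, and let $c\ge1$. Let $L$ be the strictly lower triangular part of $V^TV$, and put $B=I+L/c$. Then $\|VB^{-1}\|_{\op}\le\sqrt c$.
\end{lemma}

\begin{proof}
The matrix $B$ is triangular with unit diagonal, so it is invertible. The diagonal entries of $V^TV$ are at most $c$, and its off-diagonal part is $L+L^T$. Hence
\[
V^TV\;\preceq\;cI+L+L^T\;\preceq\;cI+L+L^T+c^{-1}L^TL\;=\;cB^TB.
\]
That is, $\|Vx\|_2^2\le c\|Bx\|_2^2$ for all $x$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balance}}

\begin{proof}
Note that $c\ge30\log2>1$. Call round $i$ \emph{completed} if the algorithm draws $\eps_i$. Whether this happens is determined by the history $\F_{i-1}$ of the earlier rounds. Put
\[
\eta_i=\eps_i+c^{-1}\ip{w_{i-1}}{v_i}
\]
if round $i$ is completed, and $\eta_i=0$ otherwise. In a completed round, $\eps_i$ has conditional mean $-c^{-1}\ip{w_{i-1}}{v_i}\in[-1,1]$. So in all cases $\E[\eta_i\mid\F_{i-1}]=0$ and $|\eta_i|\le2$.

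Fix $k\in[t]$, take $V,L,B$ as in Lemma~\ref{lem:square}, and write $\eta=(\eta_i)_{i\le k}$. If round $k$ is completed, then $\eps=(\eps_i)_{i\le k}$ is defined, and $\ip{w_{i-1}}{v_i}=\sum_{j<i}\ip{v_i}{v_j}\eps_j=(L\eps)_i$ for $i\le k$. On this event, therefore,
\[
\eta=B\eps\qquad\text{and}\qquad w_k=V\eps=VB^{-1}\eta.
\]
For a fixed $u$ with $\|u\|_2\le1$, this gives $\ip{w_k}{u}=\ip{a}{\eta}$ with $a=(VB^{-1})^Tu$. The vector $a$ is deterministic because the adversary is oblivious, and $\|a\|_2^2\le c$ by Lemma~\ref{lem:square}. By \eqref{eq:azuma}, for every $\lambda>0$,
\begin{equation}\label{eq:tail}
\Pr\bigl[\text{round $k$ is completed and }|\ip{w_k}{u}|>\lambda\bigr]
\le\Pr\bigl[|\ip{a}{\eta}|>\lambda\bigr]\le2e^{-\lambda^2/(8c)}.
\end{equation}

Round $1$ is always completed. So if the algorithm fails, or if some $\|w_i\|_\infty$ exceeds $c$, then the event on the left of \eqref{eq:tail} occurs with $\lambda=c$ for some $k\in[t]$ and some $u\in\{e_1,\dots,e_n,v_{k+1}\}$, where $v_{t+1}=0$. Since $c/8\ge3\log(nt/\delta)$ and $nt/\delta\ge2$, the probability of this is at most
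\[
2(n+1)t\,e^{-c/8}\le4nt\Bigl(\frac{\delta}{nt}\Bigr)^{3}\le\delta.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

The proof of \eqref{eq:tail} works for any $c\ge1$, and it does not use the test on $\|w_{i-1}\|_\infty$. As in \cite{ALS21}, dropping that test gives the offline result.

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
Run Algorithm~\ref{algo:balance} on the columns of $A$, with $c=8\log(4t/\delta)$ and without the test on $\|w_{i-1}\|_\infty$, and output $x=(\eps_i)_{i\le t}$. Round $i$ touches only the coordinates in the support of $v_i$, so the total time is $O(\nnz(A))$.

By \eqref{eq:tail} with $u=v_{k+1}$ and $\lambda=c$, the run fails with probability at most $2te^{-c/8}=\delta/2$. Now take $k=t$, $u\in\{e_1,\dots,e_n\}$, and $\lambda=\sqrt{8c\log(4n/\delta)}$ in \eqref{eq:tail}. The probability that the run finishes with $\|Ax\|_\infty>\lambda$ is then at most $2ne^{-\lambda^2/(8c)}=\delta/2$. Since $\lambda=8\sqrt{\log(4t/\delta)\log(4n/\delta)}$, the theorem follows.
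\end{proof}

\begin{thebibliography}{99}

\bibitem{AA26}
I.~Aden-Ali, \emph{Optimal online discrepancy minimization in linear time}, arXiv:2607.04388.

\bibitem{ALS21}
R.~Alweiss, Y.~P.~Liu, and M.~Sawhney, \emph{Discrepancy minimization via a self-balancing walk}, STOC 2021, pp.~14--20; arXiv:2006.14009.

\bibitem{Azu67}
K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem{Ban98}
W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem{BJSS20}
N.~Bansal, H.~Jiang, S.~Singla, and M.~Sinha, \emph{Online vector balancing and geometric discrepancy}, STOC 2020, pp.~1139--1152.

\bibitem{BN26}
N.~Bansal and A.~Nikolov, \emph{Discrepancy theory: an algorithmic and geometric perspective}, arXiv:2608.00140.

\bibitem{BS20}
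N.~Bansal and J.~H.~Spencer, \emph{On-line balancing of random inputs}, Random Structures Algorithms \textbf{57} (2020), 879--891.

\bibitem{CCKD23}
J.~Chee, Y.~Cai, V.~Kuleshov, and C.~De~Sa, \emph{QuIP: 2-bit quantization of large language models with guarantees}, NeurIPS 2023; arXiv:2307.13304.

\bibitem{CGKSY15}
E.~Chou, C.~S.~G\"unt\"urk, F.~Krahmer, R.~Saab, and \"O.~Y{\i}lmaz, \emph{Noise-shaping quantization methods for frame-based and compressive sampling systems}, in Sampling Theory, a Renaissance, Birkh\"auser, 2015.

\bibitem{DM24}
R.~Dwivedi and L.~Mackey, \emph{Kernel thinning}, J. Mach. Learn. Res. \textbf{25} (2024); arXiv:2105.05842.

\bibitem{HSK96}
B.~Hassibi, A.~H.~Sayed, and T.~Kailath, \emph{$H^\infty$ optimality of the LMS algorithm}, IEEE Trans. Signal Process. \textbf{44} (1996), 267--280.

\bibitem{Hoe63}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

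\bibitem{KL26}
S.~R.~Karingula and S.~Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979.

\bibitem{KRR24}
J.~Kulkarni, V.~Reis, and T.~Rothvoss, \emph{Optimal online discrepancy minimization}, STOC 2024.

\bibitem{LSS22}
Y.~P.~Liu, A.~Sah, and M.~Sawhney, \emph{A Gaussian fixed point random walk}, ITCS 2022; arXiv:2104.07009.

\bibitem{Spe77}
J.~Spencer, \emph{Balancing games}, J. Combin. Theory Ser. B \textbf{23} (1977), 68--74.

\end{thebibliography}

\end{document}
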